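\documentclass[aps,prc,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Separation of the kaon and proton currents in strangeness electroproduction.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general class of Regge models of the reaction $ep\to e'K^+\Lambda$ is inverted in closed form. At a single non-zero angle, the cross section and the normal $\Lambda$ polarization determine the strengths of the kaon pole and of the proton Dirac and Pauli currents, with at most a twofold ambiguity. All natural parity exchanges drop out exactly, and any propagator or coupling common to the pole terms cancels in the form factor ratio $F_K/F_1$. When the pole terms share one phase and $F_2/F_1$ is given, one can either do without the $\Lambda$ polarization or allow for a $K_1$ exchange of unknown strength and phase. The large $Q^2$ behavior of $\sigma_L/\sigma_T$ produced by the pole terms is governed by $F_K/F_1$ and not by gauge invariance.
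\end{abstract}

\maketitle

Kaon electroproduction is now being measured in detail at Jefferson Lab, where both separated cross sections and hyperon polarizations are accessible~\cite{review,clas}. It is the main source of information on the spacelike kaon form factor $F_K$ beyond the small momentum transfers reached with kaon beams. However, $F_K$ is obtained by adjusting a reaction model to the longitudinal cross section~\cite{carm}, so it inherits the inputs of that model. We will show that most of these inputs can be eliminated algebraically.

Above the resonance region, the reference description is that of Guidal, Laget and Vanderhaeghen (GLV)~\cite{glv97,glv}. It contains the $K$ and $K^*$ trajectories, and gives the proton pole the same Regge factor and the same form factor as the kaon pole. GLV attributed the decrease of $\sigma_L/\sigma_T$ with $Q^2$ to this way of keeping gauge invariance. They also found that the monopole scale of $F_K$ moves from 0.68 to 1.5~GeV$^2$ when a Feynman propagator is replaced by a Regge one.

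Later work added to this model dependence. Following Ref.~\cite{km}, Vrancx, Ryckebusch and Nys~\cite{vrn} gave the proton pole its own form factor and Regge slope. Yu, Choi and Kong~\cite{yck} recently included $K_1$ and $K_2^*$ exchange and the proton Pauli current, which shifts the extracted $F_K$ by about 20\% at low $Q^2$. They showed that this current cannot be told from the kaon pole in $\sigma_L$ at zero angle. They also remarked that the two have different spin structures at other angles, which could help to separate them. To our knowledge no explicit separation has been given. We derive one that is exact at finite energy and needs no information on the $K^*$ or $K_2^*$ amplitudes.

Let $q$, $p$, $k$, $p'$ be the momenta of the photon, proton, kaon and $\Lambda$, and $m$, $\mu$, $M$ the three hadron masses. We set $Q^2=-q^2$, $s=W^2=(p+q)^2$, $\Delta=p'-p=q-k$ and $t=\Delta^2<0$. As the electron current is conserved, only photon polarizations $e$ with $e\cdot q=0$ are needed. In units of the proton charge, the amplitudes that we consider are
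\begin{align}
{\cal M}(e)&=\bar u'\gamma_5\left[X_K\frac{2k\cdot e}{t-\mu^2}
+\frac{\slashed p+\slashed q+m}{s-m^2}\left(X_1\slashed e+X_2\frac{\slashed q\slashed e}{2m}\right)\right]u+{\cal M}_{\rm nat}(e),\label{model}\\
{\cal M}_{\rm nat}(e)&=\varepsilon^{\mu\nu\alpha\beta}e_\mu q_\nu\Delta_\alpha\;
\bar u'\left[(G_1+G_2\slashed q)\,p_\beta+G_3\gamma_\beta\right]u .\label{nat}
\end{align}
Equation~(\ref{nat}) covers any sum of natural parity exchanges of any spin. Their $\gamma K$ vertex always contains $\varepsilon^{\mu\nu\alpha\beta}e_\mu q_\nu\Delta_\alpha$, and their baryon vertex contains at most one $\gamma$ matrix.

Usually $X_K=RF_K$ and $X_{1,2}=RF_{1,2}$, where $F_{1,2}$ are the Dirac and Pauli form factors, with $F_2(0)=1.79$. The factor $R=g_{K\Lambda N}(t-\mu^2){\cal P}_K$ contains the kaon propagator ${\cal P}_K$ and any hadronic form factor. Here $X_K$, $X_1\neq0$ and the $G_i$ are {\it arbitrary complex functions} of $s$, $t$ and $Q^2$. We write
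\begin{equation}
\xi=X_K/X_1,\qquad f=X_2/X_1,
\end{equation}
and assume only that $f$ is real. The GLV model has $\xi=1$ and $f=0$. The model of Ref.~\cite{vrn} has $f=0$ and a complex $\xi$. That of Ref.~\cite{yck} has real $\xi$ and $f$, and a $K_1$ term which we treat further on. Gauge invariance does not restrict $\xi$, since the terms which restore it are proportional to $q^\mu$~\cite{fnw,gr} and vanish for $e\cdot q=0$.

We first reduce Eq.~(\ref{model}) to two-component spinors. Take $z$ along the laboratory momentum of the $\Lambda$ and $y$ along ${\bf q}\times{\bf k}$, so that $q_x\geq0$. Then boost along $z$ until the proton and the $\Lambda$ have rapidities $-\eta$ and $\eta$. We define
\begin{gather}
\delta=M-m,\qquad \tau=\delta^2-t=4mM\sinh^2\eta,\nonumber\\
\tau_+=(M+m)^2-t=4mM\cosh^2\eta,\qquad w=\tau+\Delta\cdot q ,
\end{gather}
and note that $2\Delta\cdot q=t-\mu^2-Q^2$ and $2p\cdot q=s-m^2+Q^2$. Parity allows only the matrices $1$ and $\sigma_y$ for the normal polarization $e_y$, and only $\sigma_z$ and $\sigma_x$ when $e$ lies in the hadronic plane. Since $\bar u'\gamma_5u=-\sqrt\tau\,\sigma_z$, we write in the second case
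\begin{equation}
{\cal M}(e)=-\sqrt\tau\,\left[C(e)\,\sigma_z+D(e)\,\sigma_x\right].
\end{equation}
With explicit Dirac spinors, a term $\bar u'\gamma_5\Gamma u$ built from in-plane vectors gives
\begin{align}
\Gamma&=\slashed a: & C&=2(m\,a\cdot p'-M\,a\cdot p)/\tau, & D&=-a_x\coth\eta,\nonumber\\
\Gamma&=\slashed q\slashed e: & C&=E_z\coth\eta=2V\cdot p/\tau, & D&=E_x/\sinh\eta,\label{rules}
\end{align}
where ${\bf E}=q^0{\bf e}-e^0{\bf q}$ and $V=(\Delta\cdot q)\,e+(k\cdot e)\,q$.

By the Dirac equation, the proton pole in Eq.~(\ref{model}) corresponds to
\begin{equation}
\Gamma=\frac{X_1(2p\cdot e+\slashed q\slashed e)+X_2(\slashed q\slashed e+\slashed v/2m)}{s-m^2},
\qquad v=(s-m^2)\,e-2(p\cdot e)\,q .\label{proton}
\end{equation}
For an in-plane $e$, the vector $\varepsilon^{\mu\nu\alpha\beta}e_\mu q_\nu\Delta_\alpha$ points along $y$. Only $\bar u'\gamma^yu=-i\sqrt\tau\,\sigma_x$ then survives in Eq.~(\ref{nat}), so natural parity exchange does not contribute to $C$. Using $v\cdot p=-Q^2p\cdot e$ and $v\cdot\Delta=Q^2k\cdot e-2V\cdot p$, we obtain
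\begin{equation}
C(e)=X_K\frac{2k\cdot e}{t-\mu^2}
+X_1\frac{(2p\cdot q+fQ^2)\,k\cdot e+(2w+fQ^2\delta/m)\,p\cdot e}{\tau(s-m^2)} .\label{C}
\end{equation}

Let $e_L$ be the longitudinal polarization ($e_L^2=1$) and $e_\parallel$ the unit vector along the kaon momentum transverse to ${\bf q}$, whose length is $k_T$. We introduce
\begin{equation}
p_L=\sqrt{m^2+(p\cdot q)^2/Q^2},\qquad
\kappa=\sqrt{\mu^2+(k\cdot q)^2/Q^2},\qquad \sinh\zeta=k_T/\kappa .
\end{equation}
Then $p\cdot e_L=p_L$, $p\cdot e_\parallel=0$, $k\cdot e_L=\kappa\cosh\zeta$ and $k\cdot e_\parallel=-\kappa\sinh\zeta$.

These formulas already explain the behavior of $\sigma_L/\sigma_T$ observed in the calculations of GLV. Consider the pole terms alone, with $f=0$, at zero angle. There $E_z=-Q$ for $e_L$, and $E_x=q^0=(M\,p\cdot q+m\,p'\cdot q)/(2mM\cosh\eta)$ for $e_\parallel$. Hence
\begin{equation}
\frac{\sigma_L}{\sigma_T}=\left|\frac{C(e_L)}{D(e_\parallel)}\right|^2
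=\frac{\tau\tau_+}{(M\,p\cdot q+m\,p'\cdot q)^2}
\left|\frac{\kappa(s-m^2)}{t-\mu^2}\,\xi+p_L-\frac Q2\coth\eta\right|^2 .
\end{equation}
At fixed $W$ and large $Q^2$ one has $t=-\chi Q^2+O(1)$, where $\chi=(E_\Lambda-|{\bf k}|)/W$ is evaluated in the center of mass and lies between 0 and 1. It follows that
\begin{gather*}
\kappa\simeq(1-\chi)Q/2,\qquad 2p_L\simeq Q+(s+m^2)/Q,\\
\coth\eta\simeq1+2mM/(\chi Q^2),\qquad M\,p\cdot q+m\,p'\cdot q\simeq(M-m\chi)Q^2/2,
\end{gather*}
and therefore
\begin{equation}
\frac{\sigma_L}{\sigma_T}=
\frac{\left|(1-\chi)(s-m^2)\,\xi+2mM-\chi(s+m^2)+O\!\left((1+|\xi|)/Q^2\right)\right|^2}{(M-m\chi)^2\,Q^2}.
\end{equation}
The ratio tends to zero if and only if $\xi/Q\to0$, and equal form factors are only one such case. A monopole divided by a dipole gives $\xi\propto Q^2$, and thus the linear rise which GLV noticed in other models.

Data at zero angle cannot determine $\xi$, however, because $\sigma_T$ depends on $G_3$ and $\sigma_L$ measures a single combination of the three $X$'s. At $W=1.84$~GeV and $Q^2=0.5$~GeV$^2$, for instance, the Pauli term in Eq.~(\ref{C}) amounts to shifting $X_K$ by $-0.35X_2$. This agrees with Eq.~(37) of Ref.~\cite{yck}.

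From now on the angle is non-zero, $\zeta>0$. The useful polarizations are
\begin{equation}
e_0=\cosh\zeta\,e_L+\sinh\zeta\,e_\parallel,\qquad
e_1=\sinh\zeta\,e_L+\cosh\zeta\,e_\parallel ,\label{basis}
\end{equation}
for which $k\cdot e_0=\kappa$ and $k\cdot e_1=0$. We write $c_a=C(e_a)$ and $d_a=D(e_a)$. The vector $\kappa e_0$ is the part of $k$ orthogonal to $q$, so that
\begin{equation}
\kappa e_0=-\Delta-(\Delta\cdot q)\,q/Q^2,\qquad \kappa^2=t+(\Delta\cdot q)^2/Q^2 .\label{e0}
\end{equation}
Hence ${\cal M}_{\rm nat}(e_0)=0$. This is the familiar decoupling of natural parity from $t$-channel helicity zero~\cite{gj}.

For $e=e_0$, Eq.~(\ref{e0}) gives $E_x=\delta\cosh\eta\;q_x/\kappa$ and $v_x=(w+2m\delta)\,q_x/\kappa$. In the laboratory $q_x|{\bf p}'|=k_T|{\bf q}|$, with $|{\bf p}'|=\sqrt{\tau\tau_+}/2m$ and $|{\bf q}|=Qp_L/m$, so that
\begin{equation}
q_x\coth\eta/\kappa=2Qp_L\sinh\zeta/\tau .\label{qx}
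\end{equation}
Equations~(\ref{rules})--(\ref{C}) now yield
\begin{equation}
c_0=X_1B,\qquad c_1=X_1b_1,\qquad d_0=X_1b_d,\qquad B=b_0+\frac{2\kappa\,\xi}{t-\mu^2},\label{three}
\end{equation}
with the real coefficients
\begin{gather}
b_1=\Omega\left(w+\frac{fQ^2\delta}{2m}\right),\qquad
b_d=\Omega\,Q\left(\delta-\frac{fw}{2m}\right),\nonumber\\
b_0=b_1\coth\zeta+\frac{\kappa\,(2p\cdot q+fQ^2)}{\tau(s-m^2)},\qquad
\Omega=\frac{2p_L\sinh\zeta}{\tau(s-m^2)} .\label{b}
\end{gather}
Three of the four in-plane amplitudes thus contain only the pole terms. The linear map from $(X_K,X_1,X_2)$ to $(c_0,c_1,d_0)$ is real and invertible, its determinant being proportional to $w^2+Q^2\delta^2>0$. Natural parity exchange enters only the fourth amplitude $d_1$, which we treat as an unknown complex number.

To connect with the observables, recall that the current of a massless electron of helicity $h=\pm1$ is proportional to $l_Le_L+l_\parallel e_\parallel+l_ye_y$, with
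\begin{equation}
l_L=\sqrt\epsilon,\quad l_\parallel=\alpha_+\cos\phi+ih\alpha_-\sin\phi,\quad
l_y=-\alpha_+\sin\phi+ih\alpha_-\cos\phi .\label{lepton}
\end{equation}
Here $\epsilon$ is the usual virtual photon polarization parameter, $\alpha_\pm=\sqrt{(1\pm\epsilon)/2}$, and $\phi$ is the kaon azimuth. Squaring the amplitude gives the standard form~\cite{kdt}
\begin{equation}
\sigma=\sigma_T+\epsilon\sigma_L+\epsilon\sigma_{TT}\cos2\phi
+\sqrt{2\epsilon(1+\epsilon)}\,\sigma_{LT}\cos\phi
+h\sqrt{2\epsilon(1-\epsilon)}\,\sigma_{LT'}\sin\phi .\label{xs}
\end{equation}
We measure $d\sigma/dt$ in units of $\alpha_{\rm em}\tau/[8Qp_L(s-m^2)]$. The Hermitian matrix
\begin{equation}
S_{ab}=c_ac_b^*+d_ad_b^*\label{S}
\end{equation}
then has, in the basis $(e_L,e_\parallel)$, the elements $S_{LL}=\sigma_L$, $S_{\parallel\parallel}=\sigma_T+\sigma_{TT}$ and $S_{L\parallel}=\sigma_{LT}+i\sigma_{LT'}$. In the basis~(\ref{basis}),
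\begin{align}
S_{00}&=\cosh^2\!\zeta\;\sigma_L+\sinh^2\!\zeta\,(\sigma_T+\sigma_{TT})+\sinh2\zeta\;\sigma_{LT},\nonumber\\
S_{11}&=\sinh^2\!\zeta\;\sigma_L+\cosh^2\!\zeta\,(\sigma_T+\sigma_{TT})+\sinh2\zeta\;\sigma_{LT},\label{Sobs}\\
S_{01}&=\tfrac12\sinh2\zeta\,(\sigma_L+\sigma_T+\sigma_{TT})+\cosh2\zeta\;\sigma_{LT}+i\sigma_{LT'} .\nonumber
\end{align}

We can now address the form factor, first with cross sections alone. Suppose that $\xi$ is real, as it is when the pole terms share one factor $R$, and that $f$ is given. Choose the overall phase so that $X_1$ is real. Then $c_0$, $c_1$ and $d_0$ are real, and Eq.~(\ref{S}) gives
\begin{equation}
c_0S_{01}-c_1S_{00}=d_0\,(c_0d_1-c_1d_0)^*,\qquad \det S=|c_0d_1-c_1d_0|^2 .
\end{equation}
Both $d_1$ and $X_1$ disappear when these two relations are combined:
\begin{equation}
\left|B\,S_{01}-b_1S_{00}\right|^2=b_d^2\,\det S .\label{unpol}
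\end{equation}
For $S_{01}\neq0$, the ratio $\xi=F_K/F_1$ is therefore one of the two values
\begin{equation}
\frac{F_K}{F_1}=\frac{t-\mu^2}{2\kappa}\left[
\frac{b_1S_{00}\re S_{01}\pm\sqrt{b_d^2|S_{01}|^2\det S-b_1^2S_{00}^2\,\sigma_{LT'}^2}}{|S_{01}|^2}-b_0\right],\label{res1}
\end{equation}
and $|X_1|^2=S_{00}/(B^2+b_d^2)$.

Equation~(\ref{res1}) is the same for a Feynman and a Regge propagator. It involves neither $g_{K\Lambda N}$, nor any $K^*$ or $K_2^*$ parameter, nor the absolute normalization of the data. With $\xi=1$ and $f=0$, Eq.~(\ref{unpol}) is a relation among the five cross sections which the GLV prescription must satisfy whatever its couplings, trajectories and cut-offs.

Polarization observables make it possible to drop both of these extra assumptions. The product $\sigma P_y$ of the cross section and the normal $\Lambda$ polarization has the same decomposition as Eq.~(\ref{xs}). Its five coefficients, combined as in Eq.~(\ref{Sobs}), form a second Hermitian matrix. From $\sigma_z\sigma_x=i\sigma_y$, this matrix is
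\begin{equation}
N_{ab}=i\,(c_ad_b^*-d_ac_b^*) .\label{N}
\end{equation}
Recoil polarization is known to be insufficient for a general amplitude reconstruction, because one relative phase requires a polarized target~\cite{ddg,tiator}. In the present class of models that phase is supplied by Eq.~(\ref{three}). For $b_1\neq0$ it implies
\begin{equation}
d_0=r\,c_1,\qquad r=\frac{b_d}{b_1},\qquad\text{or equivalently}\qquad
f=\frac{2m}{Q}\,\frac{Q\delta-wr}{w+Q\delta r},\label{r}
\end{equation}
where $r$ is real and independent of $\xi$.

To determine $r$, define for any real vector ${\bf n}=(n_0,n_1,n_d)$ the measurable quantity
\begin{equation}
\Phi({\bf n})=(n_0^2+n_d^2)N_{00}+2n_0n_1\re N_{01}+n_1^2N_{11}-2n_1n_d\,\sigma_{LT'} .
\end{equation}
Substituting $N_{aa}=-2\im(c_ad_a^*)$, $\re N_{01}=-\im(c_0d_1^*+c_1d_0^*)$ and $\sigma_{LT'}=\im(c_0c_1^*+d_0d_1^*)$, one finds for arbitrary amplitudes
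\begin{equation}
\Phi({\bf n})=-2\im\left[(n_0c_0+n_1c_1+n_dd_0)\,(n_0d_0+n_1d_1-n_dc_0)^*\right].\label{Phi}
\end{equation}
The first factor vanishes for ${\bf n}=(0,-r,1)$, so that
\begin{equation}
N_{00}+2r\,\sigma_{LT'}+r^2N_{11}=0 .\label{res2}
\end{equation}
With $X_1$ real, $N_{11}=2c_1\im d_1$. The equation is thus non-trivial as soon as $d_1/X_1$ is not real, which is the same $K$--$K^*$ interference that polarizes the $\Lambda$ in the GLV model. It then fixes $r$, and hence $f$, up to a twofold ambiguity. If $\xi$ is real there is no ambiguity, since $\sigma_{LT'}=-d_0\im d_1$ and so $r=-2\sigma_{LT'}/N_{11}$. If $f$ is taken as known, Eq.~(\ref{res2}) is a test of the model.

Once $r$ is known, the rest of the problem is linear. Let $Z=c_0+rd_1$. Equations~(\ref{S}), (\ref{N}) and (\ref{r}) give
\begin{gather}
S_{a0}-irN_{a1}=c_aZ^*+d_a(d_0-rc_1)^*=c_aZ^*,\label{lin}\\
|Z|^2=S_{00}+2r\im N_{01}+r^2S_{11} .
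\end{gather}
Whenever this last, measured, quantity does not vanish, Eq.~(\ref{lin}) for $a=0,1$ and Eq.~(\ref{three}) lead to our main result:
\begin{equation}
\frac{X_K}{X_1}=\frac{t-\mu^2}{2\kappa}\left[b_1\,\frac{S_{00}-irN_{01}}{S_{10}-irN_{11}}-b_0\right],
\qquad |X_1|=\frac{|S_{10}-irN_{11}|}{|b_1|\,|Z|} .\label{res3}
\end{equation}
{\it Equations~(\ref{r}), (\ref{res2}) and (\ref{res3}) give $X_K$, $X_1$ and $X_2$, up to their common phase and with at most two solutions, from data at one value of $W$, $Q^2$ and $t$.} For a given $f$ the solution is unique, and no condition on the phase of $d_1$ is needed.

To pass from the $X$'s to $F_K$, one normalization must still be supplied. No method can avoid this, since multiplying $R$ by a constant and dividing all form factors by it leaves Eq.~(\ref{model}) unchanged. There are two ways to proceed. If the proton vertex is the elastic one and $R$ is common to the pole terms, then $F_K=\xi F_1$ and the kaon propagator is not needed. This hypothesis can be tested: $\xi$ must come out real and independent of $W$ and $t$, and $f$ must equal the elastic ratio $F_2/F_1$. If the proton vertex is an effective one, as in Refs.~\cite{km,vrn,yck}, then $F_K=|X_K|/|R|$. The propagator is needed in this case, but no model of the proton form factors is.

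We now add an axial-vector exchange of the usual form~\cite{km,vrn},
\begin{equation}
{\cal M}_{K_1}(e)=Y\,\bar u'\gamma_5\left(\slashed V+\lambda\,V\cdot p\right)u .
\end{equation}
The real number $\lambda$ is fixed by the ratio of the tensor and vector $K_1\Lambda N$ couplings. The complex factor $Y$ contains the overall strength, trajectory, phase and form factor, and is left arbitrary. We take $\xi$ real, and $f$ and $\lambda$ given.

One has $V\cdot\Delta=0$ and, by Eq.~(\ref{e0}), $V_x=tq_x/\kappa$ for $e=e_0$. Equations~(\ref{rules}) and (\ref{qx}) then turn Eq.~(\ref{three}) into
\begin{gather}
(c_0,c_1,d_0)=X_1\,(B,b_1,b_d)+Y\,{\bf a},\qquad {\bf a}=(a_0,a_1,a_d),\\
a_0=\lambda'(\Delta\cdot q\;p_L\cosh\zeta+\kappa\,p\cdot q),\quad
a_1=\lambda'\Delta\cdot q\;p_L\sinh\zeta,\quad
a_d=-\frac{2tQp_L\sinh\zeta}{\tau},\nonumber
\end{gather}
with $\lambda'=\lambda-2\delta/\tau$. For a trial value $B'$ of $B$, let
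\begin{equation}
{\bf n}(B')={\bf a}\times(B',b_1,b_d)
=(a_1b_d-a_db_1,\;a_dB'-a_0b_d,\;a_0b_1-a_1B') .
\end{equation}
The first factor in Eq.~(\ref{Phi}) becomes $X_1n_0(B-B')$, whatever $Y$ is. The true $B$, which gives $F_K/F_1$ through Eq.~(\ref{three}), therefore solves
\begin{equation}
\Phi\big({\bf n}(B)\big)=0 .\label{res4}
\end{equation}
This equation is at most quadratic in $B$, and its coefficients are known.

It remains to check that it is not empty. Take $X_1$ real and suppose $n_0\neq0$. The imaginary part of $n_0d_0+n_1d_1-n_dc_0$ is
\begin{equation}
\left(a_0a_1\im Y+a_d\im d_1\right)B'+(n_0a_d-a_0^2b_1)\im Y-a_0b_d\im d_1 .
\end{equation}
Its slope and intercept are linear forms in $(\im Y,\im d_1)$ with determinant $-(a_0^2+a_d^2)\,n_0$, which is non-zero because $a_d\neq0$. Equation~(\ref{res4}) thus leaves at most two values of $F_K/F_1$, unless $Y/X_1$ and $d_1/X_1$ are both real. The input $f$ cannot be dropped here. Since the map from the $X$'s to $(c_0,c_1,d_0)$ is real and invertible, a $K_1$ term with real $Y/X_1$ can be absorbed into the $X$'s and $G_3$ without changing $S$ or $N$.

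The matrices $S$ and $N$ do not require a Rosenbluth separation. At one beam energy, Eq.~(\ref{xs}) and its analog for $\sigma P_y$ give the elements $H^\pm_{L\parallel}$ and the sums $A^\pm=H^\pm_{\parallel\parallel}+\epsilon H^\pm_{LL}$ of the matrices $H^\pm=S\mp N$. These have rank one, since $H^\pm_{ab}=u_a^\pm u_b^{\pm*}$ with $u^\pm_a=c_a\pm id_a$.

Omitting the factor $-\sqrt\tau$, the amplitudes act on the eigenstates $|\pm\rangle$ of $\sigma_y$ as ${\cal M}(e_a)|\pm\rangle=u_a^\pm|\mp\rangle$ and ${\cal M}(e_y)|\pm\rangle=\omega^\pm|\pm\rangle$, which defines $\omega^\pm$. The two in-plane components of the $\Lambda$ polarization therefore measure
\begin{equation}
\langle+|{\cal M}{\cal M}^\dagger|-\rangle=
l_y\,\omega^+(l_Lu_L^++l_\parallel u_\parallel^+)^*
+l_y^*\,\omega^{-*}(l_Lu_L^-+l_\parallel u_\parallel^-) .
\end{equation}
By Eq.~(\ref{lepton}), the real and imaginary parts of $l_yl_L$ and $l_yl_\parallel^*$ are non-zero multiples of $\sin\phi$, $h\cos\phi$, $\sin2\phi$ and $h$ when $0<\epsilon<1$. The four products $\omega^\pm u_{L,\parallel}^{\pm*}$ are thus measured separately. For $\omega^\pm\neq0$ and $A^\pm\neq0$,
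\begin{equation}
H^\pm_{LL}=A^\pm\,\frac{|\omega^\pm u_L^\pm|^2}{|\omega^\pm u_\parallel^\pm|^2+\epsilon\,|\omega^\pm u_L^\pm|^2},
\end{equation}
which completes $S$ and $N$. This step uses only one-photon exchange and parity. It extends to all angles the polarization method for $\sigma_L/\sigma_T$ known in parallel kinematics~\cite{kelly,st,rc}, without the partial wave truncation of Ref.~\cite{tiator}.

As an illustration, at $W=3$~GeV, $Q^2=2$~GeV$^2$ and $t=-0.3$~GeV$^2$, Eq.~(\ref{three}) reads, in GeV$^{-1}$,
\begin{gather}
c_0=-2.62\,X_K-0.145\,X_1+1.10\,X_2,\nonumber\\
c_1=-1.14\,X_1+0.230\,X_2,\qquad d_0=0.305\,X_1+0.862\,X_2 .
\end{gather}
The three currents point in clearly different directions, but the measurement is demanding. For $f=0$ and $\xi$ between 1 and 2, $c_1/c_0$ lies between 0.4 and 0.2. A 10\% determination of $\xi$ then requires the denominator in Eq.~(\ref{res3}) to within 4\% to 2\% of the numerator.

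We have not applied these formulas to data, and they are exact only for the amplitudes stated. Resonances, $u$-channel terms and other contributions to $c_0$, $c_1$ or $d_0$ would bias them. The Reggeized Born form is itself a phenomenological prescription~\cite{jpac}. Finally, the caution of GLV that $F_K$ at negative $t$ may describe the trajectory rather than the kaon still applies, although the $t$ dependence of $\xi$ and $|X_K|$ can now be measured instead of assumed.

In summary, the Regge description of $K^+\Lambda$ electroproduction can be solved for its pole terms at each kinematical point away from zero angle. The kaon, Dirac and Pauli currents separate without any knowledge of the natural parity exchanges, and a common propagator cancels in $F_K/F_1$. The method needs a polarized electron beam and the self-analyzing decay of the $\Lambda$, both of which are already used at Jefferson Lab.

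\end{document}
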